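\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}_2}
\newcommand{\fr}[1]{\left|\left\langle #1\right\rangle\right|}

\title{On the $P(t)$--adic Littlewood Conjecture\\ for Series with a Frobenius Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The $P(t)$--adic Littlewood Conjecture ($P(t)$--LC) is false over every finite field of odd characteristic, and the counterexamples of Adiceam--Badziahin and Lai--Sprang are folding sequences. Over finite fields of characteristic 2 it is open.

\medskip\noindent
A Laurent series which is an affine function of a $p^{\mathrm{th}}$ power, and so on indefinitely with coefficients of bounded degree, is shown to satisfy $P(t)$--LC for all but finitely many $P(t)$. In every characteristic $p$, this covers all solutions of an equation $\Gamma=a\Gamma^{p^r}+b$, such as radicals and Artin--Schreier series of any degree. In characteristic 2 it covers all folding sequences. For paperfolding sequences in characteristic 2, with arbitrary letters and folding instructions, there is no exceptional $P(t)$ at all. For every hyperquadratic series, in particular every cubic one, the infimum in $P(t)$--LC is $O(1/|P|)$.

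\medskip\noindent
In the opposite direction, the higher level paperfolding sequences are shown to fail the conjecture in every odd characteristic. The conjecture for arbitrary series in characteristic 2 is not settled.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Littlewood--type Problems over Function Fields}

Let $\K$ be a finite field of characteristic $p$ and let $\K_\infty=\K((t^{-1}))$, with norm $|\Gamma|=2^{\deg\Gamma}$. Write $\langle\Gamma\rangle$ for the sum of the terms of negative degree in $\Gamma$. For a monic irreducible polynomial $P$ with valuation $\nu_P$, put $|Q|_P=|P|^{-\nu_P(Q)}$ and
\[
c_P(\Gamma)\;:=\;\inf_{Q\in\K[t]\setminus\{0\}}|Q|\cdot|Q|_P\cdot\fr{Q\Gamma}.
\]
The series $\Gamma$ \emph{satisfies $P(t)$--LC} if $c_P(\Gamma)=0$. The question whether every series does was raised by de Mathan and Teuli\'e~\cite{dMT}, together with its real prototype, the $p$--adic Littlewood Conjecture. It is a companion to the function field version of Littlewood's own problem, due to Davenport and Lewis~\cite{DL}.

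The question has content only when $\Gamma$ is \emph{badly approximable}, that is, when $|Q|\cdot\fr{Q\Gamma}$ is bounded away from zero. This is equivalent to $\Gamma$ being irrational with partial quotients of bounded degree.

Over the reals, the exceptions form a set of Hausdorff dimension zero~\cite{EK}, but individual numbers are hard to treat. Quadratic irrationals are covered in~\cite{dMT}, whereas the case of $\sqrt[3]{2}$ is open for every prime.

\subsection{The State of the Art}

Adiceam, Nesharim and Lunnon~\cite{ANL} found the first counterexample over a finite field, in characteristic 3. Garrett and Robertson~\cite{GR} added the characteristics 5, 7 and 11. Adiceam and Badziahin~\cite{AB} treated all $p\equiv3\pmod4$, and Lai and Sprang~\cite{LS} all odd $p$. By a result of Robertson~\cite{R}, if $\Gamma(t)$ fails $t$--LC then $\Gamma(P(t))$ fails $P(t)$--LC. Lower bounds for the size of the exceptional set are given in~\cite{BPZ}.

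The series of~\cite{AB} and~\cite{LS} have the following shape. Call $(\lambda_n)_{n\ge1}$ a \emph{folding sequence of period $M$} if
\[
\lambda_{2^j(2i+1)}\;=\;u_j(i)\qquad(i,j\ge0),
\]
where each \emph{pattern} $u_j$ is an $M$--periodic sequence in $\K$. The corresponding \emph{folding series} is $\Lambda=\sum_{n\ge1}\lambda_nt^{-n}$. A \emph{paperfolding series} is one with $M=2$ and $u_j(0)\ne u_j(1)$ for all $j$. The patterns may vary freely with $j$, so these families are uncountable.

Less is known in the positive direction. Quadratic series satisfy $P(t)$--LC~\cite{dMT}. Bugeaud and de Mathan~\cite{BdM} treated further families by using repetitions in their continued fractions, and related criteria for real numbers appear in~\cite{BBEK}. Such criteria need information on the continued fraction, which is unavailable for most algebraic series.

\subsection{The Main Theorem}

Let matrices act by M\"obius transformations. A \emph{Frobenius descent} of $\Gamma\in\K_\infty$ is a sequence $(\Gamma_j)_{j\ge0}$ in $\K_\infty$ such that
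\begin{equation}\label{descent}
\Gamma_0=\Gamma\qquad\text{and}\qquad\Gamma_j\;=\;T_j\cdot\Gamma_{j+1}^{\,p}\quad(j\ge0),
\end{equation}
where the $T_j$ range over a finite subset of $\GL(\K(t))$. The descent is \emph{affine} if all the $T_j$ are upper triangular.

\begin{thm}[Main Theorem]\label{main}
Let $\Gamma\in\K_\infty$ admit an affine Frobenius descent. Then $\Gamma$ satisfies $P(t)$--LC for all but finitely many monic irreducible polynomials $P$.

If moreover $\Gamma$ is badly approximable, then for all but finitely many $P$ there is $\delta>0$ such that
\begin{equation}\label{power}
|Q|\cdot|Q|_P\cdot\fr{Q\Gamma}\;\le\;|Q|^{-\delta}
\end{equation}
for infinitely many polynomials $Q$.
\end{thm}

Nothing is assumed about the continued fraction of $\Gamma$. As checked in Section~\ref{secex}, the theorem applies to:
\begin{itemize}
\item every solution of $\Gamma=a\Gamma^{p^r}+b$ with $a,b\in\K(t)$, $a\neq0$ and $r\ge1$. This includes all $m^{\mathrm{th}}$ roots of rational functions with $p\nmid m$, and all Artin--Schreier series;
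\item every binomial series $f^z$ with $z\in\mathbb Z_p$, $f\in\K(t)$ and $|f-1|<1$;
\item every folding series of any period, when $p=2$.
\end{itemize}
The last family contains uncountably many badly approximable series, among them all paperfolding series (Proposition~\ref{bad}). For paperfolding series, the exceptional polynomials can be removed.

\begin{thm}[Paperfolding in characteristic 2]\label{even}
If $p=2$, then every paperfolding series over $\K$ satisfies $P(t)$--LC for every $P$.
\end{thm}

An irrational series is \emph{hyperquadratic} if $\Gamma=T\cdot\Gamma^{p^r}$ for some $T\in\GL(\K(t))$ and $r\ge1$. Every cubic series is hyperquadratic, including the badly approximable cubic of Baum and Sweet~\cite{BS}. Part of the argument survives in this generality.

\begin{thm}[Hyperquadratic series]\label{hyper}
Let $\Gamma$ be hyperquadratic. There are a polynomial $\Delta\ne0$ and a constant $C$ such that every squarefree polynomial coprime to $\Delta$ divides some $Q\ne0$ with $|Q|\cdot\fr{Q\Gamma}\le C$. In particular, $c_P(\Gamma)=O_\Gamma(1/|P|)$.
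\end{thm}

The proofs combine two properties of the Frobenius map. First, it raises the quality of an approximation to the power $p$, up to a bounded factor, as in Mahler's example~\cite{M}. It is therefore enough to beat a fixed threshold, at arbitrarily deep levels of the descent. Secondly, it is injective modulo $P$. Together with a finiteness argument, this forces $P$ to divide the denominator of an approximation whose quality is bounded \emph{independently of $P$}. When $\deg P$ is large, this single factor $P$ beats the threshold.

The use of returns modulo a prime goes back to~\cite{dMT} and~\cite{BBEK}. The finiteness argument is modelled on the eventual periodicity of the Frobenius pull--backs of a strongly semistable bundle over a finite field, observed by Lange and Stuhler~\cite{LSt}.

\subsection{On Odd Characteristics and on the Remaining Cases}

Theorem~\ref{even} contrasts with the behaviour of folding series when $p$ is odd. Attach to the pattern $u_j$ the polynomial
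\[
U_j(x)\;:=\;\sum_{i=0}^{M-1}u_j(i)\,x^{M-1-i}.
\]

\begin{thm}[Folding in odd characteristic]\label{odd}
Let $p$ be odd and let $M=2^s$ be the largest power of 2 dividing $\#\K-1$. Let $\Lambda$ be a folding series of period $M$ such that every $U_j$ is coprime to $x^{M/2}+1$. Then $c_t(\Lambda)\ge2^{-2M}$.
\end{thm}

The proof is a shortened form of the descent of Lai and Sprang~\cite{LS}, who treat one pattern. Their argument in turn develops the divisibility criterion of~\cite{AB}.

The pattern $0,1,\dots,2^s-1$ is admissible, because $\sum_{i<M}i\zeta^i=M/(\zeta-1)\ne0$ for every $M^{\mathrm{th}}$ root of unity $\zeta\ne1$. This gives the qualitative part of the conjecture of Garrett and Robertson~\cite{GR} on higher level paperfolding sequences. The exact value of the infimum is not determined here; see Remark~\ref{gap}.

Thus, when $\#\K\equiv3\pmod4$ every paperfolding series fails $t$--LC, and when $\#\K$ is even none does. These results do not decide whether $P(t)$--LC holds for all series in characteristic 2. In particular, Theorem~\ref{main} does not exclude that a folding series of larger period fails it for finitely many $P$.

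\paragraph{Organisation of the paper.} Section~\ref{sec2} reduces the Main Theorem to a fixed threshold. Section~\ref{sec3} proves the recurrence statement which is its core, and Section~\ref{sec4} deduces Theorems~\ref{main} and~\ref{hyper}. Theorem~\ref{even} is proved in Section~\ref{sec5}. Section~\ref{sec6} contains the lower bounds for folding series.

\paragraph{Notations.} The valuation ring of $\K_\infty$ is $\mathcal O=\K[[t^{-1}]]$. Vectors are columns, and the norm or degree of a vector is the largest norm or degree of an entry. The inequality $\fr{y}\le|y-N|$, valid for $y\in\K_\infty$ and $N\in\K[t]$, is used without comment.

\section{Reduction of the Problem}\label{sec2}

\subsection{Examples of Descents}\label{secex}

Suppose that $\Gamma=T\cdot\Gamma^{p^r}$. Put $\Gamma_j=\Gamma^{p^i}$, where $0\le i<r$ and $i\equiv-j\pmod r$. This is a periodic descent, with $T_j=T$ if $r\mid j$ and $T_j=I$ otherwise. It is affine if $T$ is upper triangular. If $\Gamma^m=f\in\K(t)^\times$ with $p\nmid m$, choose $r\ge1$ with $p^r\equiv1\pmod m$; then $\Gamma=f^{(1-p^r)/m}\Gamma^{p^r}$.

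If $\Gamma$ is cubic, then $1,\Gamma,\Gamma^p,\Gamma^{p+1}$ are linearly dependent over $\K(t)$. The matrix of such a relation is invertible, since otherwise the relation would factor and one of $\Gamma,\Gamma^p$ would be rational. Hence $\Gamma$ is hyperquadratic.

For a binomial series, write $z=z_0+pz'$ with $0\le z_0<p$. Then $f^z=f^{z_0}(f^{z'})^p$, and one iterates.

Finally, let $\Lambda$ be a folding series of period $M$ and put $\Lambda_j=\sum_{n\ge1}\lambda_{2^jn}t^{-n}$. Separating even and odd indices gives, in any characteristic,
\begin{equation}\label{fold}
\Lambda_j(t)\;=\;\Lambda_{j+1}(t^2)+r_j(t),\qquad\text{where}\qquad r_j(t):=\frac{t\,U_j(t^2)}{t^{2M}-1}.
\end{equation}
Assume $p=2$ and let $\psi$ take the square root of each coefficient. The series $\Gamma_j=\psi^j(\Lambda_j)$ satisfy $\Gamma_j=\Gamma_{j+1}^2+\psi^j(r_j)$. There are finitely many possibilities for $\psi^j(r_j)$, so this is an affine descent.

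\subsection{Amplification along an Affine Descent}

From now on, the matrices in~\eqref{descent} are scaled to have polynomial entries:
\[
T_j=\begin{pmatrix}A_j&B_j\\C_j&D_j\end{pmatrix}.
\]
For an affine descent, $C_j=0$; put then $\kappa:=\max_j|A_jD_j|\ge1$.

\begin{lem}[Amplification]\label{amp}
Let $(\Gamma_j)$ be an affine descent. Let $\|\cdot\|$ be either $|\cdot|_P$ or the trivial absolute value, and put $\mu_j(Q)=|Q|\cdot\|Q\|\cdot\fr{Q\Gamma_j}$. If a polynomial $Q\ne0$ satisfies $\mu_j(Q)\le1/(2\kappa)$, then there is a polynomial $Q_0\ne0$ with
\[
\mu_0(Q_0)\le2^{-p^j}\qquad\text{and}\qquad|Q_0|\le(\kappa|Q|)^{p^j}.
\]
\end{lem}

\begin{proof}
For $j\ge1$, put $Q^+=D_{j-1}Q^p$. Then $Q^+\Gamma_{j-1}=A_{j-1}(Q\Gamma_j)^p+B_{j-1}Q^p$, so that
\[
\fr{Q^+\Gamma_{j-1}}\le|A_{j-1}|\cdot\fr{Q\Gamma_j}^p.
\]
Also $\|Q^+\|\le\|Q\|^p$. As $p\ge2$, it follows that
\[
\kappa\,\mu_{j-1}(Q^+)\le(\kappa\,\mu_j(Q))^p\qquad\text{and}\qquad\kappa|Q^+|\le(\kappa|Q|)^p.
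\]
Repeating this step $j$ times proves the lemma.
\end{proof}

\section{Recurrence along a Frobenius Descent}\label{sec3}

\subsection{Preliminaries}

Let $\mathcal B=\GL(\K_\infty)/\K_\infty^\times\GL(\mathcal O)$ be the set of vertices of the Bruhat--Tits tree. Only one fact about it is needed~\cite[Chapter~II, \S1.6]{S}: every $\GL(\K[t])$--orbit in $\mathcal B$ contains the class $o_m$ of $\mathrm{diag}(t^m,1)$ for some $m\ge0$.

For $z\in\K_\infty$ and $n\in\mathbb Z$, let $v(z,n)\in\mathcal B$ be the class of
\[
h(z,n):=\begin{pmatrix}t^{-n}&z\\0&1\end{pmatrix}.
\]
Note that
\begin{equation}\label{hinv}
h(z,n)^{-1}\begin{pmatrix}N\\Q\end{pmatrix}=\begin{pmatrix}t^n(N-Qz)\\Q\end{pmatrix}.
\end{equation}
For a nonzero polynomial $\Delta$, let $G(\Delta)$ be the group of $g\in\GL(\K[t])$ with $g\equiv I\pmod\Delta$. It is normal and of finite index. For an integer $\beta\ge0$, let $\mathcal V_\beta$ be the union of the $\GL(\K[t])$--orbits of $o_0,\dots,o_\beta$. Each $G(\Delta)$ has finitely many orbits in $\mathcal V_\beta$.

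\begin{lem}\label{tree}
Let $z\in\K_\infty$.
\begin{itemize}
\item[\textbf{(1)}] If $|Q|\cdot\fr{Qz}\ge2^{-\beta}$ for all polynomials $Q\ne0$, then $v(z,n)\in\mathcal V_\beta$ for all $n\ge0$.
\item[\textbf{(2)}] If $\deg\Delta>\beta$, then $G(\Delta)$ acts freely on $\mathcal V_\beta$.
\item[\textbf{(3)}] Let $g\in\GL(\K[t])$ satisfy $g\,v(z,n)=v(z,n')$ with $n<n'$. Then its lower left entry $Q$ is nonzero, and
\[
|Q|\le2^{(n+n')/2},\qquad|Q|\cdot\fr{Qz}\le2^n.
\]
\end{itemize}
\end{lem}

\begin{proof}
(1) Write $h(z,n)=\gamma\,\mathrm{diag}(t^m,1)\,yk$ with $\gamma\in\GL(\K[t])$, $m\ge0$, $y\in\K_\infty^\times$ and $k\in\GL(\mathcal O)$. Determinants give $|y|=2^{-(n+m)/2}$. If $(N,Q)^T$ is the first column of $\gamma$, then the vector~\eqref{hinv} has norm $2^{-m}/|y|=2^{(n-m)/2}$. Hence
\[
|Q|\le2^{(n-m)/2}\qquad\text{and}\qquad|N-Qz|\le2^{-(n+m)/2}.
\]
If $m>0$, the second bound is less than 1, which forces $Q\ne0$. Then $|Q|\cdot\fr{Qz}\le2^{-m}$, so $m\le\beta$.

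(2) By normality, it suffices to consider $g\in G(\Delta)$ fixing $o_m$ with $m\le\beta$. Since $|\det g|=1$, the matrix $\mathrm{diag}(t^{-m},1)\,g\,\mathrm{diag}(t^m,1)$ lies in $\GL(\mathcal O)$. The entries of $g-I$ thus have degree at most $\beta$. They are multiples of $\Delta$, so they vanish.

(3) The matrix $h(z,n')^{-1}g\,h(z,n)$ lies in $\K_\infty^\times\GL(\mathcal O)$ and its determinant has norm $2^{n'-n}$. Its entries therefore have norm at most $2^{(n'-n)/2}$. If $(N,Q)^T$ is the first column of $g$, the first column of this matrix is $(t^{n'-n}(N-Qz),\,t^{-n}Q)^T$. Hence $|Q|\le2^{(n+n')/2}$ and $|N-Qz|\le2^{(n-n')/2}<1$. The last inequality forces $Q\ne0$.
\end{proof}

\subsection{The Action of the Descent on Vertices}

For the rest of this section, fix a descent $(\Gamma_j)$ with the following two properties:
\begin{itemize}
\item[\textbf{(H1)}] there is an integer $\beta\ge0$ with $|Q|\cdot\fr{Q\Gamma_j}\ge2^{-\beta}$ for all $j$ and all $Q\ne0$;
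\item[\textbf{(H2)}] the nonzero series $y_j:=C_j\Gamma_{j+1}^{\,p}+D_j$ take finitely many values.
\end{itemize}
Property (H2) holds if the descent is affine or periodic. Fix also a nonzero common multiple $\Delta$ of the polynomials $\det T_j$, with $\deg\Delta>\beta$.

Let $F$ raise each entry of a matrix to the power $p$. It is an endomorphism of $\GL(\K_\infty)$ mapping $\K_\infty^\times\GL(\mathcal O)$ into itself, so it acts on $\mathcal B$. Define
\[
\Phi_j(v):=T_jF(v)\qquad\text{and}\qquad\varphi_j(g):=T_jF(g)T_j^{-1}.
\]
Then
\begin{equation}\label{equiv}
\Phi_j(gv)=\varphi_j(g)\,\Phi_j(v).
\end{equation}

\begin{lem}\label{frob}
\begin{itemize}
\item[\textbf{(1)}] There are a bounded sequence of integers $(e_j)$ and an integer $n_0\ge0$ such that, for all $j\ge0$ and $n\ge n_0$,
\[
\Phi_j\big(v(\Gamma_{j+1},n)\big)=v(\Gamma_j,pn+e_j)\qquad\text{and}\qquad pn+e_j>n.
\]
\item[\textbf{(2)}] Each $\varphi_j$ maps $G(\Delta)$ into itself.
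\item[\textbf{(3)}] Let $R$ be squarefree and coprime to $\Delta$, and let $g\in G(\Delta)$. Then $\varphi_j(g)\in G(\Delta R)$ if and only if $g\in G(\Delta R)$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Multiplying out shows that
\[
T_j\begin{pmatrix}t^{-pn}&\Gamma_{j+1}^{\,p}\\0&1\end{pmatrix}
=y_j\begin{pmatrix}t^{-pn}y_j^{-2}\det T_j&\Gamma_j\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\t^{-pn}C_j/y_j&1\end{pmatrix}.
\]
By (H2), the last factor lies in $\GL(\mathcal O)$ for all large $n$, uniformly in $j$. Take $e_j=2\deg y_j-\deg\det T_j$ and $n_0$ large enough.

(2) If $g=I+\Delta X$, then
\begin{equation}\label{phig}
\varphi_j(g)=I+\frac{\Delta^p}{\det T_j}\,T_jF(X)\,\mathrm{adj}(T_j).
\end{equation}
The scalar $\Delta^p/\det T_j$ is a polynomial divisible by $\Delta$, and $\det\varphi_j(g)=(\det g)^p\in\K^\times$.

(3) Both $\Delta$ and $T_j$ are invertible modulo $R$. By~\eqref{phig}, $\varphi_j(g)\equiv I\pmod R$ is thus equivalent to $F(X)\equiv0\pmod R$. As $R$ is squarefree, this is equivalent to $X\equiv0\pmod R$.
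\end{proof}

\subsection{Returns Modulo a Squarefree Polynomial}

The essential point in the next statement is that $n_1$ does not depend on $R$.

\begin{prop}[Uniform recurrence]\label{rec}
There is an integer $n_1$ with the following property. For every squarefree $R$ coprime to $\Delta$, there is an integer $n_2=n_2(R)$ such that, for infinitely many $l$, one can find $g\in G(\Delta R)$ and integers $n,n'$ with
\[
g\,v(\Gamma_l,n)=v(\Gamma_l,n'),\qquad n_0\le n\le n_1,\qquad n<n'\le n_2.
\]
\end{prop}

\begin{proof}
Let $S_j$ be the set of $G(\Delta)$--orbits of the vertices $v(\Gamma_j,n)$ with $n\ge n_0$. By Lemma~\ref{tree}(1), all the $S_j$ lie in the finite set $G(\Delta)\backslash\mathcal V_\beta$. By~\eqref{equiv} and Lemma~\ref{frob}, $\Phi_j$ induces a map $S_{j+1}\to S_j$. For $i\ge j$, denote by $S_{j,i}$ the image of $S_i$ in $S_j$. Clearly $S_{j,i+1}\subset S_{j,i}$.

\medskip\noindent$\bullet$ \emph{Choice of a delay independent of $R$.} The positive integers
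\[
\rho(L):=\limsup_{j\to\infty}\#S_{j,j+L}
\]
do not increase with $L$. Hence there are $L_0\ge1$ and $\rho$ such that $\rho(L)=\rho$ for all $L\ge L_0$. Choose $j_0$ such that $\#S_{l,l+L_0}\le\rho$ for all $l\ge j_0$.

Now fix $R$ and let $W$ be the number of $G(\Delta R)$--orbits in $\mathcal V_\beta$. There are arbitrarily large $j\ge j_0$ for which $\#S_{j,J}=\rho$, where $J:=j+L_0+W$. Fix one of them.

Let $j\le l\le j+W$. The set $S_{l,J}$ maps onto $S_{j,J}$, so it has at least $\rho$ elements. It is contained in $S_{l,l+L_0}$, which has at most $\rho$ elements. The two sets therefore coincide, and
\begin{equation}\label{inj}
\text{the map }S_{l,l+L_0}\to S_j\text{ is injective for }j\le l\le j+W.
\end{equation}

\medskip\noindent$\bullet$ \emph{Two trajectories which meet.} For $l\le i$, put
\[
x_i^{(l)}:=\Phi_l\circ\dots\circ\Phi_{i-1}\big(v(\Gamma_i,n_0)\big).
\]
By Lemma~\ref{frob}(1), this is a vertex $v(\Gamma_l,n)$ with $n\ge n_0$, so it lies in $\mathcal V_\beta$. There are $W+1$ indices $i$ with $j+L_0\le i\le J$. For two of them, say $i<i'$, there is thus $g_*\in G(\Delta R)$ with
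\[
g_*\,x_i^{(j)}=x_{i'}^{(j)}.
\]
Put $l=i-L_0$, so that $j\le l\le j+W$. The $G(\Delta)$--orbits of $x_i^{(l)}$ and $x_{i'}^{(l)}$ both belong to $S_{l,l+L_0}$, and they have the same image in $S_j$. By~\eqref{inj}, there is $g\in G(\Delta)$ with
\[
g\,x_i^{(l)}=x_{i'}^{(l)}.
\]

\medskip\noindent$\bullet$ \emph{The congruence modulo $R$.} By~\eqref{equiv}, the element $\varphi_j\circ\dots\circ\varphi_{l-1}(g)$ of $G(\Delta)$ sends $x_i^{(j)}$ to $x_{i'}^{(j)}$. It equals $g_*$, because the action is free by Lemma~\ref{tree}(2). Repeated use of Lemma~\ref{frob}(3) now gives $g\in G(\Delta R)$.

\medskip\noindent$\bullet$ \emph{The bounds.} One has $x_i^{(l)}=v(\Gamma_l,n)$ and $x_{i'}^{(l)}=v(\Gamma_l,n')$, where $n$ and $n'$ arise from $n_0$ through increasing maps of the form $m\mapsto pm+e_k$. For $n$, exactly $L_0$ such maps are applied, so $n\le n_1$ with $n_1$ independent of $R$ and $j$. For $n'$, at most $L_0+W$ are applied, so $n'\le n_2(R)$. At level $i$, the first trajectory has parameter $n_0$ and the second has a larger one; hence $n<n'$. Finally $l\ge j$, and $j$ can be taken arbitrarily large.
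\end{proof}

\section{Completion of the Proof of the Main Theorem}\label{sec4}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\Gamma$ is not badly approximable, then $c_P(\Gamma)=0$ for all $P$. Assume that it is. Lemma~\ref{amp}, with the trivial absolute value, shows that for all large $j$,
\[
|Q|\cdot\fr{Q\Gamma_j}>\frac1{2\kappa}\qquad\text{for all }Q\ne0.
\]
Hence a tail of the descent satisfies (H1) and (H2). Let $\Delta$ and $n_1$ be attached to this tail as in Section~\ref{sec3}.

All but finitely many $P$ satisfy $P\nmid\Delta$ and $|P|\ge2^{n_1+1}\kappa$. Fix such a $P$. Apply Proposition~\ref{rec} with $R=P$, and then Lemma~\ref{tree}(3). For infinitely many $l$, this gives a nonzero multiple $Q$ of $P$ with $|Q|\le2^{n_2}$ and
\[
|Q|\cdot|Q|_P\cdot\fr{Q\Gamma_l}\;\le\;\frac{2^{n_1}}{|P|}\;\le\;\frac1{2\kappa}.
\]
Lemma~\ref{amp} then provides a polynomial $Q_0\ne0$ such that
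\[
|Q_0|\cdot|Q_0|_P\cdot\fr{Q_0\Gamma}\le2^{-p^l}\qquad\text{and}\qquad|Q_0|\le(2^{n_2}\kappa)^{p^l}.
\]
Thus $Q_0$ satisfies~\eqref{power} with $\delta=1/(n_2+\log_2\kappa)$. The left--hand side of the first inequality is positive and tends to zero with $l\to\infty$. So infinitely many distinct $Q_0$ occur, and $c_P(\Gamma)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hyper}]
Suppose first that $\Gamma$ is not badly approximable. Given $R$, choose $Q\ne0$ with $|Q|\cdot\fr{Q\Gamma}\le|R|^{-2}$. Then $RQ$ meets the requirement with $C=1$.

Otherwise, take the descent of period $r$ from Section~\ref{secex}. The partial quotients of $\Gamma^p$ are the $p^{\mathrm{th}}$ powers of those of $\Gamma$, so (H1) holds, and (H2) holds by periodicity. Let $R$ be squarefree and coprime to $\Delta$. Take a relation $g\,v(\Gamma_l,n)=v(\Gamma_l,n')$ from Proposition~\ref{rec}, and apply $\Phi_{l-1},\Phi_{l-2},\dots$ until the level is a multiple of $r$. This takes fewer than $r$ steps. By Lemma~\ref{frob}, the outcome is a relation
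\[
\tilde g\,v(\Gamma,m)=v(\Gamma,m')
\]
with $\tilde g\in G(\Delta R)$, with $m<m'$, and with $m$ bounded independently of $R$. Lemma~\ref{tree}(3) concludes.
\end{proof}

\section{Recurrence Relations for Paperfolding Series in Characteristic 2}\label{sec5}

This section proves Theorem~\ref{even}. The exceptional polynomials in Theorem~\ref{main} come partly from the delay $L_0$, which is needed because the maps $S_{j+1}\to S_j$ may fail to be injective. For paperfolding series they can be replaced with explicit bijections.

\subsection{Preliminaries}

Let $p=2$ and let $\Lambda$ be a paperfolding series. Put
\[
w:=t+1,\qquad a_j:=u_j(0),\qquad c_j:=u_j(0)+u_j(1)\ne0,\qquad H_j:=w^2\Lambda_j.
\]
Equation~\eqref{fold} becomes
\begin{equation}\label{Hj}
w^2H_j(t)=H_{j+1}(t^2)+\theta_j,\qquad\text{where}\qquad\theta_j:=t\,U_j(t^2)=(1+w)(c_j+a_jw^2).
\end{equation}

Fix $P$ and a root $\tau$ of $P$. Let $\tau_j=\tau^{2^j}$ and let $P_j$ be its minimal polynomial over $\K$, so that $P_{j+1}(t^2)=P_j(t)^2$. In this section, put
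\[
\mu_j(Q):=|Q|\cdot|Q|_{P_j}\cdot\fr{Q\Lambda_j}.
\]
If $w^2\mid Q$, then $w^4\mid Q(t^2)$, and~\eqref{fold} gives $\mu_j(Q(t^2))=\mu_{j+1}(Q)^2$. Theorem~\ref{even} therefore follows from this claim:
\begin{equation}\label{claim}
\text{for infinitely many $j$, some nonzero multiple $Q$ of $w^2$ has }\mu_j(Q)\le\tfrac12.
\end{equation}
If $P=w$, take $Q=w^2$. Assume from now on that $\tau\ne1$.

\subsection{Frames and their States}

A \emph{frame of level $j$ and size $n\ge0$} is a pair of vectors $\bm A,\bm N\in\K[t]^2$ such that
\[
\det(\bm A,\bm N)\in\K^\times,\qquad\deg\bm A=n,\qquad|\bm AH_j-\bm N|\le2^{-n}.
\]
The \emph{initial frame} of level $j$ is $\bm A=(1,0)^T$, $\bm N=(a_jt,1)^T$. It has size 0.

Consider a frame of level $j+1$ and size $n$, and write $a=a_j$, $c=c_j$. The vectors $\bm A_0=\bm A(1)$ and $\bm N_0=\bm N(1)$ form a basis of $\K^2$. Since the determinant is constant, there are $\alpha,\beta,\gamma\in\K$ with
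\begin{equation}\label{jet}
\bm A\equiv\bm A_0+w(\alpha\bm A_0+\beta\bm N_0),\qquad
\bm N\equiv\bm N_0+w(\gamma\bm A_0+\alpha\bm N_0)\pmod{w^2}.
\end{equation}
Put
\[
\sigma:=\frac{a+\gamma}{c}+c\beta\qquad\text{and}\qquad
\bm Y:=\bm N(t^2)+\theta_j\bm A(t^2)=\sum_{i\ge0}\bm Y_iw^i.
\]
From~\eqref{Hj} and~\eqref{jet},
\begin{equation}\label{Y}
\begin{aligned}
\bm Y_0&=\bm N_0+c\bm A_0,&\qquad\bm Y_1&=c\bm A_0,\\
\bm Y_2&=(\alpha+c\beta)\bm Y_0+\sigma\bm Y_1,&\bm Y_3&=c\beta\,\bm Y_0+\Big(\frac ac+\alpha+c\beta\Big)\bm Y_1.
\end{aligned}
\end{equation}
In particular, $\bm Y_0,\bm Y_1$ is a basis of $\K^2$. The \emph{slope} of a nonzero vector $x\bm Y_0+y\bm Y_1$ is $x/y$.

Let $\xi$ be the slope of the leading coefficient of $\bm A$. Let $\eta$ be the slope of $\bm A(\tau_{j+1})$, a vector which is nonzero because of the determinant condition. The \emph{state} of the frame is
\[
(\sigma,\xi,\eta)\in\Sigma:=\K\times\mathbb P^1(\K)\times\mathbb P^1(\K(\tau)).
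\]
The set $\Sigma$ is finite, and an initial frame has $\xi=\eta=0$.

Let $E$ be the constant matrix with $E\bm Y_0=0$ and $E\bm Y_1=\bm Y_0$. Put $B=wI+E$, so that $\det B=w^2$. The \emph{successor} of the frame is
\[
\bm A^+:=B\bm A(t^2),\qquad\bm N^+:=w^{-2}B\bm Y.
\]

\begin{lem}[Recurrence relations for the states]\label{states}
The successor is a frame of level $j$ and size $2n+1$. If $j\ge1$, put $\varrho=c_{j-1}/c_j$. The state of the successor is then
\begin{equation}\label{staterec}
\sigma^+=\frac{a_j+a_{j-1}}{c_{j-1}}+\frac{(\sigma+\varrho)^2}{\varrho},\qquad
\xi^+=\frac{\varrho}{\xi+\sigma+\varrho},\qquad
\eta^+=\frac{\varrho}{\eta+\sigma+\varrho+(\tau_j+1)^{-1}}.
\end{equation}
These formulae define a bijection of $\Sigma$.
\end{lem}

\begin{proof}
The coefficients of $w^0$ and $w^1$ in $B\bm Y$ are $E\bm Y_0=0$ and $\bm Y_0+E\bm Y_1=0$. Hence $\bm N^+$ has polynomial entries. One has $\det(\bm A^+,\bm N^+)=\det(\bm A,\bm N)$. The vector $\bm A^+$ has degree $2n+1$ and the same leading coefficient as $\bm A$. By~\eqref{Hj},
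\[
\bm A^+H_j-\bm N^+=w^{-2}B\cdot(\bm AH_{j+1}-\bm N)(t^2),
\]
which has norm at most $2^{-2n-1}$. This proves the first assertion.

\medskip\noindent$\bullet$ By~\eqref{Y}, modulo $w^2$,
\[
\bm A^+\equiv\frac{\bm Y_0+w\bm Y_1}{c},\qquad
\bm N^+\equiv(\bm Y_1+\sigma\bm Y_0)+w\Big(\frac ac\bm Y_0+\sigma\bm Y_1\Big).
\]
Thus $\bm Y_0=c\bm A_0^+$ and $\bm Y_1=\bm N_0^++c\sigma\bm A_0^+$. The coefficients in~\eqref{jet} for the successor are therefore
\[
\alpha^+=\sigma,\qquad\beta^+=1/c,\qquad\gamma^+=a+c\sigma^2.
\]
Substituting them in $\sigma^+=(a_{j-1}+\gamma^+)/c_{j-1}+c_{j-1}\beta^+$ gives the first formula.

\medskip\noindent$\bullet$ The new basis is $\bm Y_0^+=\bm Y_1+(\sigma+\varrho)\bm Y_0$ and $\bm Y_1^+=\varrho\bm Y_0$. A vector of slope $x$ in the old basis thus has slope $\varrho/(x+\sigma+\varrho)$ in the new one. This gives $\xi^+$. It also gives $\eta^+$, because
\[
\bm A^+(\tau_j)=\big((\tau_j+1)I+E\big)\bm A(\tau_{j+1})
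\]
has slope $\eta+(\tau_j+1)^{-1}$ in the old basis.

\medskip\noindent$\bullet$ Squaring is a bijection of $\K$, so $\sigma^+$ determines $\sigma$. Once $\sigma$ is known, the other two formulae are invertible M\"obius transformations.
\end{proof}

\subsection{Proof of Theorem~\ref{even}}

Fix $m\ge1$. For each $i$ with $m\le i\le m+\#\Sigma$, start from the initial frame of level $i$ and take successors down to level $m$. Two of these chains, started at levels $j<i$ say, end in the same state. By the bijectivity in Lemma~\ref{states}, they already have the same state at level $j$.

Let $(\bm A,\bm N)$ be the frame of level $j+1$ in the chain started at level $i$, and let $n$ be its size. Its successor has the state of an initial frame, so $\xi^+=\eta^+=0$. By~\eqref{staterec},
\[
\xi=\eta=\infty.
\]
In particular $(\bm A,\bm N)$ is not an initial frame, so $n\ge1$.

Let $f$ be a nonzero linear form on $\K^2$ vanishing at $\bm Y_0$, and put $A=f(\bm A)$ and $N=f(\bm N)$. The conditions $\xi=\eta=\infty$ and the definition of a frame give
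\[
\deg A\le n-1,\qquad A(\tau_{j+1})=0,\qquad|AH_{j+1}-N|\le2^{-n}.
\]
If $A=0$, the last inequality gives $N=0$, contrary to $\det(\bm A,\bm N)\ne0$. Hence $Q:=w^3A(t^2)$ is nonzero. It is divisible by $w^2$ and by $P_j$, and $|Q|\le2^{2n+1}$. By~\eqref{Hj},
\[
Q\Lambda_j=\frac{f(\bm Y)}{w}+\frac{(AH_{j+1}-N)(t^2)}{w}.
\]
The first term is a polynomial, because $f(\bm Y_0)=0$. The second has norm at most $2^{-2n-1}$. Consequently $\mu_j(Q)\le|P_j|^{-1}\le1/2$. As $j\ge m$ and $m$ is arbitrary, this proves~\eqref{claim}, and with it the theorem.\qed

\section{Lower Bounds for Folding Series}\label{sec6}

Let $\Lambda$ be a folding series of period $M$. Put $Z=t^M-1$, and $\omega_j(x)=-\deg(\Lambda_j-x)$ for $x\in\K(t)$. Both arguments below use the following observation:
\begin{equation}\label{vanish}
\text{if $y\in\K(t)$ has a denominator of degree at most $d$ and $\deg y<-d$, then $y=0$.}
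\end{equation}

\subsection{Characteristic 2}

The next statement shows that Theorems~\ref{main} and~\ref{even} do not hold for trivial reasons. Its proof differentiates the approximation, a device used in positive characteristic by Osgood~\cite{O}.

\begin{prop}\label{bad}
Let $p=2$, let $M\ge2$ be a power of 2, and assume that $U_j(1)\ne0$ for all $j$. Then $|Q|\cdot\fr{Q\Lambda}\ge2^{-2M}$ for all $Q\ne0$. In particular, every paperfolding series is badly approximable.
\end{prop}

\begin{proof}
Here $Z=(t+1)^M$. For $x\in\K(t)$, let $d(x)$ be the degree of the least common multiple $L$ of $Z$ and the denominator of $x$. Put $\varepsilon_j(x)=1$ if $j\ge1$ and $Zx$ is regular at $t=1$ with value $U_{j-1}(1)$, and put $\varepsilon_j(x)=0$ otherwise. Define
\[
f_j(x):=\omega_j(x)-2d(x)+\varepsilon_j(x).
\]
It suffices to show that $f_j(x)\le0$ always, since then $\omega_0(N/Q)\le2\deg Q+2M$ for all polynomials $N$ and $Q\neq0$.

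Suppose that $f_j(x)\ge1$, with $d(x)$ minimal over all such pairs $(j,x)$. By~\eqref{fold}, $\Lambda_j'=r_j'=U_j(t^2)/Z^2$. The function $x'-r_j'$ has denominator dividing $L^2$, and its degree is at most $-\omega_j(x)-1<-2d(x)$. It vanishes by~\eqref{vanish}. Hence, for some $x_1\in\K(t)$,
\[
x=x_1(t^2)+r_j=\frac{(Zx_1)(t^2)+t\,U_j(t^2)}{Z^2}.
\]
The numerator of the last fraction vanishes at $t=1$ exactly when $\varepsilon_{j+1}(x_1)=1$. The zero is then simple, since the derivative there is $U_j(1)\ne0$.

It follows that $x$ has a pole of order at least $2M-1>M$ at $t=1$, so $\varepsilon_j(x)=0$. It also follows that $d(x)=2d(x_1)-\varepsilon_{j+1}(x_1)$, as $r_j$ has no other pole. Since $\omega_j(x)=2\omega_{j+1}(x_1)$, one obtains $f_j(x)=2f_{j+1}(x_1)$. Thus $f_{j+1}(x_1)\ge1$ and $d(x_1)<d(x)$, a contradiction.
\end{proof}

\subsection{Odd Characteristics}

\begin{proof}[Proof of Theorem~\ref{odd}]
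Write the denominator of $x\in\K(t)$ as $t^kD$ with $D(0)\ne0$. Let $L=\mathrm{lcm}(D,Z)$ and $d=\deg L$, and define the \emph{excess}
\[
\mathcal E_j(x):=\omega_j(x)-k-2d.
\]
If $\langle Q\Lambda\rangle=Q\Lambda-N$ and $x=N/Q$, then
\[
|Q|\cdot|Q|_t\cdot\fr{Q\Lambda}\;\ge\;2^{\,k+2\deg D-\omega_0(x)}\;\ge\;2^{-2M-\mathcal E_0(x)}.
\]
It therefore suffices to show that the excess is never positive. Suppose that $\mathcal E_j(x)\ge1$, with $d$ minimal over all such pairs $(j,x)$.

\medskip\noindent$\bullet$ By~\eqref{fold}, $\Lambda_j(t)-\Lambda_j(-t)=2r_j(t)$. The function
\[
y=x(t)-x(-t)-2r_j(t)
\]
thus has degree at most $-\omega_j(x)<-(k+2d)$. Write $L=Z\tilde L$. The polynomial $Z$ is even and divides $Z(t^2)$. Hence the denominator of $y$ divides $t^k\tilde L(t)\tilde L(-t)Z(t^2)$, which has degree $k+2d$. By~\eqref{vanish}, $y=0$. In other words, $x=x_1(t^2)+r_j$ for some $x_1\in\K(t)$.

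\medskip\noindent$\bullet$ The roots $\zeta$ of $X^{M/2}+1$ lie in $\K$. By the choice of $M$, none of them is a square in $\K$, so each $t^2-\zeta$ is irreducible. If $t^2-\zeta$ did not divide $D$, it would not divide the denominator of $x(t)-x(-t)=2r_j(t)$ either, contrary to $U_j(\zeta)\ne0$. Therefore
\[
Z(t^2)=Z(t)\prod_\zeta(t^2-\zeta)\quad\text{divides}\quad L.
\]

\medskip\noindent$\bullet$ Consequently $t^kL\cdot x_1(t^2)=t^kL\cdot(x-r_j)$ is a polynomial. Let $k_1,D_1,d_1$ be attached to $x_1$ as $k,D,d$ are to $x$. Then $2k_1\le k$, and $L$ is divisible by both $D_1(t^2)$ and $Z(t^2)$, so that $2d_1\le d$. Since $2\omega_{j+1}(x_1)=\omega_j(x)$, it follows that $2\mathcal E_{j+1}(x_1)\ge\mathcal E_j(x)>0$. This contradicts the minimality of $d$.
\end{proof}

\begin{rem}\label{gap}
For any period $M$ and any patterns, the excess defined above satisfies
\[
\mathcal E_j\big(x(t^2)+r_j\big)\ge2\,\mathcal E_{j+1}(x).
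\]
If all the patterns are equal, one positive excess therefore produces arbitrarily large ones. In that case, either $c_t(\Lambda)=0$ or $c_t(\Lambda)\ge2^{-2M}$. The same alternative holds for the shifted series $t\Lambda$, since $c_t(\Lambda)\le c_t(t\Lambda)\le2c_t(\Lambda)$.

The conjecture of Garrett and Robertson is restated in~\cite[Conjecture~1.3]{AB} with a pattern of length $2s$ and the predicted infimum $2^{-2^{s+1}}$. For $s\ge3$, this value lies strictly between $0$ and $2^{-4s}$, so it cannot occur. The length $2^s$ used in Theorem~\ref{odd} agrees with $2s$ when $s\le2$.
\end{rem}

\end{document}
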